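\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Second-Order $\Gamma$-Limit for the Vectorial Cahn--Hilliard Functional with Dirichlet Boundary Conditions: Line Tension in the Boundary Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second-order $\Gamma$-limit of the vectorial Cahn--Hilliard functional with Dirichlet data when one phase fills the domain. No symmetry, uniqueness, or nondegeneracy of the optimal profiles is assumed. For $C^2$ potentials and almost every datum, the limit is a mean curvature integral plus a line tension, carried by the boundary points that the datum maps to the cut locus of the well. For all analytic potentials and data, it is the value of a partition problem on the boundary. For arbitrary Lipschitz data, the remainder after the first-order term is $O(\e^{3/2})$, and this exponent is optimal.
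\end{abstract}

\section{Introduction}

This paper concerns the second-order asymptotic development by $\Gamma$-convergence of the vectorial Cahn--Hilliard functional
\begin{equation}
F_\e(u):=\int_\Omega(W(u)+\e^2|\nabla u|^2)\,dx,\quad u\in H^1(\Omega;\R^m),
\end{equation}
under the Dirichlet condition
\begin{equation}\label{dirichlet}
\operatorname{tr}u=g\quad\text{on }\partial\Omega.
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded, connected, open set of class $C^2$, the potential $W:\R^m\to[0,\infty)$ vanishes on a finite set $A$ of wells, and $g$ is Lipschitz continuous.

Set $F_\e(u):=\infty$ for all other $u\in L^1(\Omega;\R^m)$. Following Anzellotti and Baldo \cite{AB}, one first takes the (lower) $\Gamma$-limit $\F^{(1)}$ of $F_\e/\e$ in $L^1$, and then the $\Gamma$-limit $\F^{(2)}$ of $(F_\e/\e-\min\F^{(1)})/\e$. The first step is governed by the degenerate geodesic distance
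\[
\mathrm d_W(z,z'):=\inf\Big\{\int_0^12W^{1/2}(c)|c'|\,dt:\ c(0)=z,\ c(1)=z'\Big\};
\]
see \cite{Baldo,FT} and, for Dirichlet conditions, \cite{CG,Gaz,ORS}. For second-order limits in scalar problems we refer to \cite{ABO,LM}.

Fonseca, Kreutz, and Leoni \cite{FKL} treated the scalar Dirichlet problem with two wells $a<b$. They proved that if $a<g\le b$ and the constant $b$ is the only minimizer of $\F^{(1)}$, then
\begin{equation}\label{scalar}
\F^{(2)}(b)=\int_{\partial\Omega}\kappa(y)\int_0^\infty2W(z_{g(y)}(s))\,s\,ds\,d\Ha^{N-1}(y),
\end{equation}
where $\kappa$ is the mean curvature and $z_\alpha$ is the optimal profile from $\alpha$ to $b$. The closest vectorial result is due to Alikakos and Fusco \cite{AF}. For constant data $g\equiv z$ and a suitable well $b$, they showed that
\begin{equation}\label{AF}
-C\e^{4/3}\le\min F_\e-\e\,\mathrm d_W(z,b)\,\Ha^{N-1}(\partial\Omega)\le C\e^2.
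\end{equation}

Our purpose is to find the term of order $\e^2$ in the vectorial case. It is not given by the analogue of \eqref{scalar}. When $m\ge2$, several optimal profiles may join $g(y)$ to $b$. The boundary layer then splits into phases of its own, and the lines between them cost energy of order $\e^2$, even though there is no interface in $\Omega$.

Fix $b\in A$ and write $d:=\mathrm d_W(\cdot,b)$. We assume that
\begin{gather}
g(\partial\Omega)\subset\mathcal O:=\{z:\ d(z)<\mathrm d_W(z,a)+d(a)\text{ for all }a\in A\setminus\{b\}\},\label{nowet}\\
\text{the constant $b$ is the only minimizer of $\F^{(1)}$.}\label{unique}
\end{gather}
These are the vectorial forms of the hypotheses of \cite{FKL}, where $\mathcal O=(a,\infty)$. Both hold if every $g(y)$ is strictly closer to $b$ than to the other wells (Lemma \ref{lemma closest}). We will see that $\F^{(1)}(b)=\int_{\partial\Omega}d(g)\,d\Ha^{N-1}$, and so we define
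\begin{equation}
\F^{(2)}_\e(u):=\frac1{\e^2}F_\e(u)-\frac1\e\int_{\partial\Omega}d(g)\,d\Ha^{N-1}.
\end{equation}

For $z\in\mathcal O$, let $M(z)$ be the set of \emph{minimal layers}, that is, of minimizers of $\int_0^\infty(W(\gamma)+|\gamma'|^2)\,ds$ among $\gamma\in b+H^1(\R_+;\R^m)$ with $\gamma(0)=z$. The minimum value is $d(z)$. The \emph{moment} of $\gamma\in M(z)$ is
\[
\Lambda(\gamma):=\int_0^\infty(W(\gamma)+|\gamma'|^2)\,s\,ds=\int_0^\infty2W(\gamma)\,s\,ds.
\]
The \emph{line tension} between $\gamma^-,\gamma^+\in M(z)$ is
\begin{equation}\label{tau}
\tau(\gamma^-,\gamma^+):=\inf\int_{-L}^L\Big(\int_0^\infty(W(w)+|\nabla w|^2)\,ds-d(z)\Big)d\sigma,
\end{equation}
where $L>0$ and $w\in b+H^1((-L,L)\times\R_+;\R^m)$ vary subject to $w(\cdot,0)=z$ and $w(\pm L,\cdot)=\gamma^\pm$. The \emph{cut locus} $\mathcal C$ is the set of $z\in\mathcal O$ with more than one minimal layer. We write $\Lambda(z):=\Lambda(\gamma)$ if $M(z)=\{\gamma\}$, which is the case for a.e.\ $z\in\mathcal O$. We write $\tau(z):=\tau(\gamma^-,\gamma^+)>0$ if $M(z)$ consists of two layers $\gamma^\pm$, which is the case for $\Ha^{m-1}$-a.e.\ $z\in\mathcal C$.

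The first main result is the following.

\begin{theorem}\label{theorem generic}
Assume that $W$ satisfies \eqref{W1}--\eqref{W3}, and let $g_0:\partial\Omega\to\R^m$ be Lipschitz continuous. For almost every $v\in\R^m$ such that $g:=g_0+v$ satisfies \eqref{nowet} and \eqref{unique}, the functionals $\F^{(2)}_\e$ $\Gamma$-converge in $L^1(\Omega;\R^m)$ to $\F^{(2)}$, where $\F^{(2)}(u)=\infty$ for $u\ne b$ and
\begin{equation}\label{formula}
\F^{(2)}(b)=\int_{\partial\Omega}\kappa\,\Lambda(g)\,d\Ha^{N-1}+\int_{g^{-1}(\mathcal C)}\tau(g)\,d\Ha^{N-2}<\infty.
\end{equation}
Moreover,
\begin{equation}\label{expansion}
\min F_\e=\e\int_{\partial\Omega}d(g)\,d\Ha^{N-1}+\e^2\F^{(2)}(b)+o(\e^2).
\end{equation}
\end{theorem}

If $g$ maps a set of positive area into $\mathcal C$, the layer has a choice, and the second-order limit becomes a variational problem. A \emph{selection} is a measurable map $y\mapsto\gamma(y)\in M(g(y))$ on $\partial\Omega$. It is a \emph{$BV$ selection} if the initial velocity $y\mapsto\gamma(y)'(0)$ has bounded variation. It then has a jump set $J_\gamma$ and traces $\gamma^\pm(y)\in M(g(y))$, and we set
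\begin{equation}\label{G}
G(\gamma):=\int_{\partial\Omega}\kappa\,\Lambda(\gamma)\,d\Ha^{N-1}+\int_{J_\gamma}\tau(\gamma^-,\gamma^+)\,d\Ha^{N-2}.
\end{equation}

\begin{theorem}\label{theorem analytic}
Assume \eqref{W1}--\eqref{W3}, \eqref{nowet}, and \eqref{unique}. Suppose that $W$ is real analytic and that either $g$ is constant, or $\partial\Omega$ and $g$ are real analytic. Then $\F^{(2)}_\e$ $\Gamma$-converges to $\F^{(2)}$, where $\F^{(2)}(u)=\infty$ for $u\ne b$ and
\[
\F^{(2)}(b)=\inf\{G(\gamma):\ \gamma\text{ is a $BV$ selection}\}\in\R,
\]
and \eqref{expansion} holds. If $g\equiv z$, then $M(z)$ has finitely many connected components $M_1,\dots,M_q$, the function $\tau$ has a constant value $\tau_{ij}$ on $M_i\times M_j$, positive exactly when $i\ne j$, and
\begin{equation}\label{partition}
\F^{(2)}(b)=\inf\Big\{\sum_i\int_{E_i}\min_{\gamma\in M_i}\big(\kappa\Lambda(\gamma)\big)\,d\Ha^{N-1}+\sum_{i<j}\tau_{ij}\Ha^{N-2}(\partial^*E_i\cap\partial^*E_j)\Big\},
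\end{equation}
the infimum being taken over partitions of $\partial\Omega$ into sets of finite perimeter.
\end{theorem}

Conjugate points and continua of minimal layers are allowed here. Formula \eqref{partition} replaces \eqref{AF} with an exact expansion, in which the mean curvature acts as a chemical potential for the phases of the layer.

The last theorem shows that the line term does occur, and that some restriction on the data in Theorems \ref{theorem generic} and \ref{theorem analytic} is necessary.

\begin{theorem}\label{theorem all}
Assume \eqref{W1}--\eqref{W3}. For every Lipschitz datum satisfying \eqref{nowet} and \eqref{unique}, and all small $\e$,
\begin{equation}\label{rate}
-C\e^2\le\min F_\e-\e\int_{\partial\Omega}d(g)\,d\Ha^{N-1}\le C\e^{3/2}.
\end{equation}
Moreover, there is a polynomial double-well potential on $\R^2$ for which, with $\Omega$ the unit ball, the data satisfying \eqref{nowet} and \eqref{unique} include:
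\begin{enumerate}
\item[(i)] a nonempty set of Lipschitz data, open for the uniform norm, on which the line integral in \eqref{G} is at least $c>0$ for every $BV$ selection;
\item[(ii)] for $N=2$, a $C^\infty$ datum with $\F^{(2)}\equiv\infty$;
\item[(iii)] for $N=2$, a Lipschitz datum for which the middle term of \eqref{rate} is at least $c\,\e^{3/2}|\log\e|^{-2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Hypothesis \eqref{unique} is not used to compute the $\Gamma$-limit at $b$. When $m=1$, the cut locus is empty and \eqref{formula} reduces to \eqref{scalar}. As in \cite{FKL}, we do not treat minimizers with interfaces inside $\Omega$. If \eqref{nowet} fails, a logarithmic scale appears already for $m=1$; see \cite{FKL2}.
\end{remark}

The proof in \cite{FKL} reduces the problem to independent one-dimensional problems along the normals. Here the tangential derivatives survive in the limit. We keep them and obtain a Modica--Mortola functional on $\partial\Omega$ for maps into $L^2(\R_+;\R^m)$, whose wells $M(g(y))$ move, merge, and disappear.

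Several ingredients come from earlier work. Problem \eqref{tau} is a half-plane version of the problem of connecting two heteroclinics, studied by Alama, Bronsard, and Gui \cite{ABG} and by Schatzman \cite{Sch}. Its reading as a geodesic problem in $L^2$ follows Monteil and Santambrogio \cite{MS}. Half-plane minimizers whose boundary values change phase are studied by Geng \cite{Geng}. For finite-dimensional targets, general zero sets were considered by Ambrosio \cite{Amb}, and moving wells by Cristoferi and Gravina \cite{CG}. Our recovery sequence adapts Poliakovsky's method \cite{Pol} of mollifying a $BV$ map and optimizing the profile on its jump set. A line tension on $\partial\Omega$ was derived by Alberti, Bouchitt\'e, and Seppecher \cite{ABS} from a different mechanism, an additional double-well potential on the boundary. Boundary singularities forced by Dirichlet data off the well also appear in the Ginzburg--Landau theory of Andr\'e and Shafrir \cite{AS}.

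The plan of the paper is as follows. Section \ref{section prelim} fixes the hypotheses. Section \ref{section 1d} studies minimal layers and their selections, and Section \ref{section 2d} the line tension. In Section \ref{section almost}, we reduce sequences of low energy to the boundary. Theorems \ref{theorem generic} and \ref{theorem analytic} and estimate \eqref{rate} are proved in Section \ref{section main}. Section \ref{section examples} contains the examples.

\section{Preliminaries}\label{section prelim}

Our hypotheses on the potential are:
\begin{align}
&W\in C^2(\R^m;[0,\infty))\text{ and }A=W^{-1}(\{0\})\text{ is finite},\label{W1}\\
&b\in A\text{ and }D^2W(b)\text{ is positive definite},\label{W2}\\
&\nabla W(z)\cdot z\ge0\text{ for all sufficiently large }|z|.\label{W3}
\end{align}
Let $\mathbb B$ be a large closed ball about the origin whose interior contains $A$ and the range of the data. By \eqref{W3}, projecting a map onto $\mathbb B$ does not increase its energy, and minimal layers that start in $\mathbb B$ stay there. Hence $\min F_\e$, the $\Gamma$-limits at $b$, and $d$, $M$, $\tau$ over $\mathbb B$ are unchanged if we compose $W$ with a smooth, bounded, radially nondecreasing map equal to the identity near $\mathbb B$. We may thus assume that $W$, $\nabla W$, and $D^2W$ are bounded and that $W\ge c>0$ outside $\mathbb B$. Analyticity will be used only near $\mathbb B$.

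We then translate so that $b=0$. In particular, $W(z)\le C|z|^2$, $d(z)\le C|z|^2$, and $d$ is Lipschitz continuous and tends to infinity at infinity. We fix a compact neighborhood $K\subset\mathcal O\cap\mathbb B$ of $g(\partial\Omega)\cup\{0\}$. Constants $c,C$ may depend on $W$, $\Omega$, $K$, and the Lipschitz constant of $g$.

Write $S:=\partial\Omega$, $n:=N-1$, and $dy:=d\Ha^n(y)$. Let $\nu$ be the inward unit normal, $\Omega_t:=\{x\in\Omega:\dist(x,S)<t\}$, and $D_t:=\Omega\setminus\overline{\Omega_t}$. For small $\delta_0$, the map $\Phi(y,t):=y+t\nu(y)$ is a $C^1$ diffeomorphism of $S\times(0,\delta_0)$ onto $\Omega_{\delta_0}$, and the sets $D_t$, $t<\delta_0$, are uniformly bi-Lipschitz images of $\Omega$. The Jacobian $\omega(y,t)=\det(I+t\nabla_S\nu(y))$ satisfies
\begin{equation}\label{omega}
\omega(y,0)=1,\qquad|\partial_t\omega(y,t)-\kappa(y)|\le Ct,\qquad\kappa:=\operatorname{div}_S\nu.
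\end{equation}
This fixes the sign of $\kappa$ as in \cite{FKL}. Also,
\begin{equation}\label{gradient}
|\nabla u|^2\circ\Phi=|\partial_t(u\circ\Phi)|^2+(1+O(t))|\nabla_S(u\circ\Phi)|^2.
\end{equation}

We use the following known facts.

\emph{(a) Compactness} \cite{Baldo,FT}. A uniformly bounded sequence with $F_\e(u_\e)\le C\e$ is precompact in $L^1$.

\emph{(b) $BV$ functions} \cite[Chapters 2 and 3]{AFP}. If $\xi\in BV$ in dimension $k$, then $\Ha^{k-1}$-a.e.\ point is a point of approximate continuity or a jump point. The jump set is countably $\Ha^{k-1}$-rectifiable and is oriented by the direction of the jump, and $|D\xi|$ vanishes on $\Ha^{k-1}$-null sets. If a finite measure $\mu$ has upper $(k-1)$-density at least $f$ on a Borel set $J$, with $f$ Borel, then $\mu\ge f\Ha^{k-1}$ on $J$. We also use the slicing theorem for jump sets.

\emph{(c) Semiconcave functions} \cite{AAC}. The superdifferential of a semiconcave function on an open subset of $\R^m$ has dimension at most one outside an $\Ha^{m-1}$-null set.

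\emph{(d) Subanalytic sets} \cite{vdD,vdDM}. Globally subanalytic sets, called \emph{definable} below, form an o-minimal structure. A bounded definable set has finitely many components, each connected by arcs of finite length, and its frontier has smaller dimension than the set. Finitely many definable sets admit a compatible finite $C^1$ stratification, and definable maps are continuous on the strata of a suitable one. Definable families of nonempty sets have definable sections. A continuous definable map is trivial over each set of a finite definable partition of its target (Hardt's theorem). A bounded definable function on a cube is $BV$, because its restrictions to coordinate lines have a bounded number of intervals of monotonicity.

\section{A 1D Functional Problem}\label{section 1d}

Let $X:=H^1(\R_+;\R^m)$, $H:=L^2(\R_+;\R^m)$, and $\chi(s):=e^{-s}$. For $U\in X$, set
\begin{gather*}
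T_U(s):=\int_s^\infty(W(U)+|U'|^2),\qquad E(U):=T_U(0),\\
V(U):=E(U)-d(U(0)),\qquad\Lambda_R(U):=\int_0^RT_U(s)\,ds,
\end{gather*}
so that $\Lambda=\Lambda_\infty$. We have $d(z)=\inf\{E(U):U(0)=z\}$. Indeed, one inequality is Young's, and the other follows by traversing a curve with speed $(W+\eta)^{1/2}$ and letting $\eta\to0$. Thus $V\ge0$ and $M(z)=\{U:U(0)=z,\ V(U)=0\}$.

The functional $E$ is of class $C^{1,1}$ on $X$. Every $\gamma\in M(z)$ satisfies $2\gamma''=\nabla W(\gamma)$ and $|\gamma'|^2=W(\gamma)$. Therefore $E'(\gamma)h=-2\gamma'(0)\cdot h(0)$, and
\begin{equation}\label{taylor}
|E(\gamma+h)-d(z)+2\gamma'(0)\cdot h(0)|\le C\|h\|_X^2\quad\text{for all }h\in X.
\end{equation}

\subsection{Properties of Minimal Layers}

\begin{lemma}\label{lemma compact}
There is $V_0>0$ such that $W(U)\ge c|U|^2$ on $\R_+$ whenever $U(0)\in K$ and $V(U)\le V_0$. If $K\ni U_k(0)\to z$ and $V(U_k)\to0$, then a subsequence of $U_k$ converges in $X$ to an element of $M(z)$. In particular, $M(z)\neq\emptyset$ for $z\in K$, and $M(K):=\bigcup_{z\in K}M(z)$ is compact.
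\end{lemma}

\begin{proof}
For every $s$ we have $\mathrm d_W(U(0),U(s))+d(U(s))\le d(U(0))+V(U)$. Since $K\subset\mathcal O$ is compact, for small $V(U)$ this keeps $U(s)$ bounded and away from $A\setminus\{0\}$. The first claim follows from \eqref{W2}.

Hence $U_k$ is bounded in $X$, and a subsequence converges weakly and pointwise to some $\gamma$. By lower semicontinuity, $\gamma\in M(z)$, $\int|U_k'|^2\to\int|\gamma'|^2$, and $\int W(U_k)\to\int W(\gamma)$. As $c|U_k|^2\le W(U_k)$, the convergence is strong in $X$.
\end{proof}

\begin{lemma}\label{lemma decay}
There is $\alpha\in(0,1]$ such that, for all $s\ge0$,
\begin{equation}\label{tail}
T_U(s)\le C(V(U)+e^{-2\alpha s})\quad\text{if }U(0)\in K,
\end{equation}
and the difference $h$ of any two elements of $M(K)$ satisfies
\begin{equation}\label{lip}
|h(s)|+|h'(s)|\le Ce^{-\alpha s}(|h(0)|+|h'(0)|).
\end{equation}
\end{lemma}

\begin{proof}
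If $V(U)\ge V_0$, then $T_U\le E(U)\le CV(U)$. Otherwise, from $d(U(0))\le E(U)-T_U(s)+d(U(s))$ we get
\[
T_U(s)-V(U)\le d(U(s))\le CW(U(s))\le-CT_U'(s),
\]
and \eqref{tail} follows by integration.

In particular, the elements of $M(K)$ tend to $0$ uniformly as $s\to\infty$. After decreasing $\alpha$, we find $s_0$ such that for $s\ge s_0$ they all lie in a ball about $0$ in which $D^2W\ge4\alpha^2I$. On $[0,s_0]$, estimate \eqref{lip} is Gronwall's inequality. For $s\ge s_0$, we have $(|h|^2)''\ge4\alpha^2|h|^2$, and so $|h(s)|\le|h(s_0)|e^{-\alpha(s-s_0)}$. Finally, $h'(s)=-\int_s^\infty h''$ and $|h''|\le C|h|$.
\end{proof}

Since $0\in M(K)$, minimal layers decay exponentially, and $\Lambda$ is continuous on $M(K)$. By \eqref{lip}, a selection $\gamma$ is an $X$-valued Lipschitz function of
\[
\xi(y):=(g(y),\gamma(y)'(0))\in\R^{2m}.
\]
Its jump points are by definition those of $\xi$, and its traces lie in $M(g(y))$ by Lemma \ref{lemma compact}.

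\begin{lemma}\label{lemma weight}
Let $U(0)\in K$, $y\in S$, $0<t<\delta_0$, and $0\le R\le t/\e$. Then
\begin{multline*}
\int_0^\infty(W(U)+|U'|^2)\,\omega(y,\min\{\e s,t\})\,ds\\
\ge d(U(0))+(1-Ct)V(U)+\e\big(\kappa(y)\Lambda_R(U)-Ce^{-2\alpha R}-C\e R\big).
\end{multline*}
\end{lemma}

\begin{proof}
Integrating by parts, the left side equals $E(U)+\e\int_0^{t/\e}\partial_t\omega(y,\e s)T_U(s)\,ds$. By \eqref{omega} and \eqref{tail}, replacing $\partial_t\omega$ by $\kappa$ on $(0,R)$ produces an error of at most $Ct^2V(U)+C\e^2R$. The contribution of $(R,t/\e)$ is at most $CtV(U)+C\e e^{-2\alpha R}$ in absolute value.
\end{proof}

We decrease $\delta_0$ so that the factors $1-Ct$ here and below are at least $1/2$.

\subsection{Selections for Almost Every Datum}

We call a datum $g$ \emph{regular} if $M(g(y))=\{\gamma(y)\}$ for a.e.\ $y$, if $\gamma$ is a $BV$ selection, and if $\Ha^{n-1}$-a.e.\ $y\in g^{-1}(\mathcal C)$ is a jump point of $\gamma$ with $M(g(y))=\{\gamma^-(y),\gamma^+(y)\}$. The inclusion $J_\gamma\subset g^{-1}(\mathcal C)$ always holds, so for regular data $G(\gamma)$ is the expression in \eqref{formula}.

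\begin{proposition}\label{prop generic}
Let $g$ be Lipschitz and satisfy \eqref{nowet}, and let $h>0$ be small. Then $g+v$ is regular for a.e.\ $v$ with $|v|<h$. The corresponding maps $\xi_v$ satisfy
\begin{equation}\label{average}
h^{-m}\int_{|v|<h}|D\xi_v|(S)\,dv\le C/h.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} Let $z\in K$ and $\gamma\in M(z)$. Testing \eqref{taylor} with $(\tilde z-z)\chi$ gives
\begin{equation}\label{super}
d(\tilde z)\le d(z)-2\gamma'(0)\cdot(\tilde z-z)+C|\tilde z-z|^2.
\end{equation}
Thus $d$ is semiconcave in the interior of $K$, and $-2\gamma'(0)$ is a supergradient. A minimal layer is determined by its initial data. Hence $M(z)$ is a singleton, with $\gamma'(0)=-\nabla d(z)/2$, wherever $d$ is differentiable. By Fubini's theorem, for a.e.\ $v$ this applies to $z=g(y)+v$ for a.e.\ $y$.

The mollifications $d_k$ of $d$ satisfy $|D^2d_k|\le C(C-\Delta d_k)$ and $|\nabla d_k|\le C$. By the divergence theorem, the integral of $|D^2d_k|$ over a ball of radius $h$ about $g(y)$ is at most $Ch^{m-1}$. Consequently,
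\[
\int_{|v|<h}\int_S|\nabla_S[\nabla d_k(g+v)]|\,dy\,dv\le Ch^{m-1}.
\]
Along a subsequence, $\nabla d_k(g+v)\to\nabla d(g+v)$ in $L^1(S)$ for a.e.\ $v$. Lower semicontinuity and Fatou's lemma give \eqref{average}.

\textbf{Step 2:} The vectors $\gamma'(0)$, $\gamma\in M(z)$, lie on a sphere, so no three are collinear. By (c), $M(z)=\{\gamma^-,\gamma^+\}$ for $\Ha^{m-1}$-a.e.\ $z\in\mathcal C$ in the interior of $K$. For such $z$, put $e(z):=(\gamma^+)'(0)-(\gamma^-)'(0)$. Applying \eqref{super} twice, we find that
\[
(\tilde\gamma'(0)-\gamma'(0))\cdot(\tilde z-z)\ge-C|\tilde z-z|^2\quad\text{for }\gamma\in M(z),\ \tilde\gamma\in M(\tilde z).
\]
Together with Lemma \ref{lemma compact}, this shows that $\tilde\gamma\to\gamma^\pm$ as $\tilde z\to z$ within any cone $\pm e(z)\cdot(\tilde z-z)\ge c|\tilde z-z|>0$. There are two consequences. First, $z$ is a jump point of $\nabla d$ with normal parallel to $e(z)$. Second, if $g(y)+v=z$, $g$ is differentiable at $y$, and $\nabla_Sg(y)^Te(z)\ne0$, then $y$ is a jump point of $\xi_v$ with traces $\gamma^\pm$.

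By the first consequence and (b), these points $z$ are covered, up to an $\Ha^{m-1}$-null set, by countably many $C^1$ hypersurfaces that are orthogonal to $e(z)$ at $z$. Let $Z\subset S\times(\mathcal C\cap\operatorname{int}K)$ be the set of pairs $(y,z)$ to which the second consequence does not apply, and let $\pi(y,z):=z-g(y)$. At $\Ha^{n+m-1}$-a.e.\ point of $Z$, the tangential differential of $\pi$ takes values in $e(z)^\perp$, so its $m$-dimensional Jacobian vanishes. By the coarea formula \cite[3.2.22]{Fed}, $\Ha^{n-1}(Z\cap\pi^{-1}(v))=0$ for a.e.\ $v$. Projecting onto $S$ completes the proof.
\end{proof}

\subsection{Selections for Analytic Data}

\begin{proposition}\label{prop analytic}
Let $W$ be analytic. For $z\in K$, the set $M(z)$ has finitely many components, each connected by arcs of finite length in $X$.

If $S$ and $g$ are also analytic, there are compact sets $\Sigma_0\subset\Sigma\subset S$ such that $\Ha^{n-1}(\Sigma_0)=0$, $\Ha^{n-1}(\Sigma)<\infty$, $\Sigma\setminus\Sigma_0$ is a $C^1$ hypersurface of $S$, and $S\setminus\Sigma$ has finitely many components $\Delta$. On each $\Delta$ there are finitely many continuous selections $\gamma_{\Delta,k}$ with the following properties.
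\begin{enumerate}
\item[(i)] Each component of $M(g(y))$ contains $\gamma_{\Delta,k}(y)$ for exactly one $k$. This component $M_{\Delta,k}(y)$ is upper semicontinuous in $y\in\Delta$, and $\gamma_{\Delta,k}(y)$ minimizes $\kappa(y)\Lambda$ on it.
\item[(ii)] The map $y\mapsto\gamma_{\Delta,k}(y)'(0)$, extended by zero, belongs to $BV(S;\R^m)$.
\item[(iii)] At every point of $\Sigma\setminus\Sigma_0$, the selection $\gamma_{\Delta,k}$ has a limit from each side of $\Sigma$ that lies in $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1:} Let $Y_j$ be the space of $C^j$ maps on $[0,\infty)$ whose derivatives of order at most $j$ are $O(e^{-\alpha s})$, with the weighted supremum norm. The map $U\mapsto(2U''-\nabla W(U),U(0))$ from $Y_2$ to $Y_0\times\R^m$ is analytic near $0$. Its derivative at $0$ is invertible because $D^2W(0)\ge4\alpha^2I$. By \eqref{lip}, minimal layers that start near $0$ are small in $Y_2$. The analytic inverse function theorem gives $r>0$ such that, for $|z|<r$, $M(z)$ is a singleton and $d(z)$, $\Lambda(z)$ are analytic in $z$.

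We may take $K$ to be a finite union of closed balls. Let $\mathcal Z:=\{(\gamma(0),\gamma'(0)):\gamma\in M(K)\}$, and choose $s_0$ with $|\gamma(s_0)|<r$ on $M(K)$. Let $Y(s)$ solve $2Y''=\nabla W(Y)$ with initial data $(z,p)$. On a small compact semialgebraic neighborhood $\mathcal N$ of $\mathcal Z$, the function
\[
\mathcal E(z,p):=\int_0^{s_0}(W(Y)+|Y'|^2)\,ds+d(Y(s_0))
\]
is analytic and $\mathcal E(z,p)\ge d(z)$. Equality holds exactly when $Y|_{[0,s_0]}$ extends to a minimal layer. Thus $\mathcal Z$ is the set of $(z,p)\in\mathcal N$ such that $z\in K$ and $p$ minimizes $\mathcal E(z,\cdot)$, and it is definable. On $\mathcal Z$, the moment is the restriction of the analytic function
\[
\int_0^{s_0}(W(Y)+|Y'|^2)\,s\,ds+s_0d(Y(s_0))+\Lambda(Y(s_0)).
\]
The first assertion now follows from (d) and \eqref{lip}.

\textbf{Step 2:} Apply Hardt's theorem to the projection of $\{(y,p):(g(y),p)\in\mathcal Z\}$ onto $S$. In each component of the fibers, choose definably a minimizer of $\kappa\Lambda$. Stratify $S$ so that these sections are continuous on the strata, and let $\Sigma$ be the union of the strata of dimension less than $n$. This gives (i), and (ii) follows from (d).

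The frontier of the graph of each section has dimension at most $n-1$. Hence the points of $\Sigma$ at which a section has infinitely many cluster values form a definable set of dimension at most $n-2$. Let $\Sigma_0$ be the closure of the union of these sets and of the strata of dimension at most $n-2$. At a point of $\Sigma\setminus\Sigma_0$, the cluster set from one side is finite and connected. This proves (iii).
\end{proof}

\section{A 2D Functional Problem}\label{section 2d}

We regard $w\in H^1((\sigma_0,\sigma_1)\times\R_+;\R^m)$ as a continuous path $\sigma\mapsto w(\sigma):=w(\sigma,\cdot)$ in $H$, and set
\[
\A(w):=\int_{\sigma_0}^{\sigma_1}\big(V(w(\sigma))+\|\partial_\sigma w\|_H^2\big)\,d\sigma.
\]
This is the functional minimized in \eqref{tau}. By \eqref{taylor}, if $\gamma\in M(z)$ and $U(0)=z$, the affine path $w$ from $\gamma$ to $U$ on a unit interval satisfies
\begin{equation}\label{affine}
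\A(w)\le C\|U-\gamma\|_X^2.
\end{equation}

\begin{lemma}\label{lemma tau}
The function $\tau$ is a pseudometric on each $M(z)$, $z\in K$, with $\tau(\gamma^-,\gamma^+)\le C\|\gamma^+-\gamma^-\|_X^2$. It vanishes on pairs joined in $M(z)$ by an arc of finite length, and it is upper semicontinuous in $(z,\gamma^-,\gamma^+)$. Moreover, let $\theta$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Then
\begin{equation}\label{smooth}
\tau(\gamma^-,\gamma^+)=\inf\big\{\A(\gamma^-+\theta(\gamma^+-\gamma^-)+\Psi):\ \Psi\in C_c^\infty(\R\times(0,\infty);\R^m)\big\},
\end{equation}
where $\A$ is computed over $\R$, and one countable family of maps $\Psi$ suffices for all pairs.
\end{lemma}

\begin{proof}
Reversing and concatenating paths gives symmetry and the triangle inequality. The quadratic bound is \eqref{affine}, and subdividing an arc finely gives the next claim. The energy is continuous on $H^1((-L,L)\times\R_+;\R^m)$. Adding to a competitor the affine interpolation of small changes of $\gamma^\pm$ therefore proves upper semicontinuity. Finally, a competitor can be extended by $\gamma^\pm$ so that $L$ is a positive integer. It then differs from $\gamma^-+\theta(\gamma^+-\gamma^-)$ by an element of the separable space $H^1_0((-L,L)\times\R_+;\R^m)$, and \eqref{smooth} follows by density.
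\end{proof}

We next describe the phases of the layer. Let $z$ be interior to $K$, and suppose that $M(z)$ is a disjoint union of nonempty compact sets $M_1,\dots,M_q$. Take $r>0$ such that their mutual distances in $H$ are at least $3r$. By Lemma \ref{lemma compact}, there is $\beta\in(0,1)$ such that every $U\in X$ with
\begin{equation}\label{near}
|U(0)-z|\le\beta,\qquad V(U)\le\beta
\end{equation}
lies within $X$-distance $r$ of exactly one $M_i$. We call $i$ the \emph{label} of $U$. It does not change if $r$ and $\beta$ are decreased. Maps with different labels are at $H$-distance at least $r$. In particular, the label is constant on each component of $M(\tilde z)$ when $|\tilde z-z|\le\beta$.

Let $f_i:=\psi(\dist_H(\cdot,M_i))$, where $\psi$ is smooth, equal to $1$ on $[0,r]$ and to $0$ on $[2r,\infty)$. Under \eqref{near}, $f_i$ is the indicator of the label $i$. If $|U(0)-z|\le\beta$ and $r<\dist_H(U,M_i)<2r$, then $V(U)>\beta$. Hence, for every $H^1$ family $y\mapsto U(y)$ with $|U(y)(0)-z|\le\beta$,
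\begin{equation}\label{MM}
|\nabla_yf_i(U)|\le C_z\,V(U)^{1/2}\|\nabla_yU\|_H\quad\text{a.e.}
\end{equation}
By Young's inequality, $\tau\ge2/C_z$ between minimal layers with different labels.

We say that $z$ is \emph{tame} if $M(z)$ has finitely many components $M_1,\dots,M_q$ and $\tau$ vanishes on each $M_i\times M_i$. Labels at a tame point always refer to these components. Then $\tau$ has a constant value $\tau_{ij}$ on $M_i\times M_j$, and $(\tau_{ij})$ is a metric. A point with finitely many minimal layers is tame. If $W$ is analytic, every point is tame, by Proposition \ref{prop analytic} and Lemma \ref{lemma tau}.

The next lemma shows that a slow drift of the boundary value, over however long an interval, cannot make a transition appreciably cheaper.

\begin{lemma}\label{lemma transition}
Let $z$ be tame and $\eta>0$. There is $\rho>0$ with the following property. Let $w\in H^1((\sigma_0,\sigma_1)\times\R_+;\R^m)$ have a Lipschitz trace $\zeta:=w(\cdot,0)$ with $|\zeta-z|+|\zeta'|\le\rho$. Suppose that, for $k=0,1$, $w(\sigma_k)\in X$ has initial value $\zeta(\sigma_k)$ and $V(w(\sigma_k))\le\rho$. If $i$ and $j$ are the labels of the endpoints, then $\A(w)\ge(1-\eta)\tau_{ij}$.
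\end{lemma}

\begin{proof}
We may assume that $i\ne j$ and $\A(w)\le\tau_{ij}$. Take $r$ small, then $\beta$ as in \eqref{near}, and $\rho\le\beta$. Let $P$ be the set of $\sigma\in[\sigma_0,\sigma_1]$ such that $w(\sigma)\in X$, $w(\sigma)(0)=\zeta(\sigma)$, and $V(w(\sigma))\le\beta$. The path is bounded in $X$ on $P$, so $P$ is closed by weak lower semicontinuity. The path is continuous in $H$, so the subsets $P_k\subset P$ on which the label is $k$ are closed.

Let $a_1:=\max P_i$, let $b_1>a_1$ be the next point of $P$, and let $i_1$ be its label. If $i_1\ne j$, let $a_2:=\max P_{i_1}$, and continue. We obtain at most $q-1$ disjoint intervals $(a_l,b_l)$ in the complement of $P$, whose endpoint labels form a chain from $i$ to $j$. On them $V>\beta$ a.e., so their total length is at most $\tau_{ij}/\beta$.

On these intervals, replace $w$ by $w+(z-\zeta)\chi$, whose boundary value is $z$. Since $\nabla W$ is bounded and $d$ is Lipschitz, the integrand of $\A$ increases by at most $C\rho(1+V(w)+\|\partial_\sigma w\|_H^2)$. The total increase is at most $C\rho/\beta$. The new endpoints are within $r+C\rho$ of their components of $M(z)$, and we join them to these components by \eqref{affine}. The triangle inequality gives
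\[
\tau_{ij}\le\A(w)+C\rho/\beta+Cq(r+\rho)^2.
\]
As $\tau_{ij}>0$, it suffices to choose first $r$ and then $\rho$ small enough.
\end{proof}

\section{Properties of Almost Minimizers of $F_\e$}\label{section almost}

In this section $\e\to0^+$ along a sequence. Let $\mathcal U$ be the set of $U\in H^1(S\times\R_+;\R^m)$ with $U(\cdot,0)=g$. We write $U(y):=U(y,\cdot)$ and define
\[
G_\e(U):=\int_S\Big(\frac1\e V(U(y))+\e\|\nabla_SU(y)\|_H^2\Big)dy.
\]

\begin{proposition}\label{prop reduction}
Let $u_\e\to0$ in $L^1(\Omega;\R^m)$, put $\lambda_\e:=1+\max\{\F^{(2)}_\e(u_\e),0\}$, and assume that $\e\lambda_\e\to0$. For every $0<\delta<\delta_0$, there are $U_\e\in\mathcal U$ such that, for each fixed $R\ge0$,
\begin{equation}\label{reduction}
\F^{(2)}_\e(u_\e)+o(\lambda_\e)\ge(1-C\delta)G_\e(U_\e)+\int_S\kappa\Lambda_R(U_\e)\,dy-Ce^{-2\alpha R}.
\end{equation}
In particular, taking $R=0$,
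\begin{equation}\label{rough}
\F^{(2)}_\e(u_\e)+o(\lambda_\e)\ge\tfrac12G_\e(U_\e)-C.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $u_\e$ takes values in $\mathbb B$. The main point is to cut $u_\e$ off inside $\Omega_\delta$ at a negligible cost. We do so with a differential inequality of the kind used in density estimates for minimal surfaces. Put $a_\e:=\e\lambda_\e\ge\e$, $p:=N/(N-1)$, and
\[
I(t):=\int_{D_t}\Big(\frac1\e W(u_\e)+\e|\nabla u_\e|^2\Big)dx\le C,\qquad Q(t):=\int_{D_t}|u_\e|^2dx.
\]

\textbf{Step 1:} Fix $t<\delta_0$. Continue the slice $s\mapsto u_\e(\Phi(y,\e s))$ beyond $s=t/\e$ by $u_\e(\Phi(y,t))\chi(s-t/\e)$. The added energy is at most $C|u_\e(\Phi(y,t))|^2$. By Lemma \ref{lemma weight} with $R=0$, the part of $F_\e(u_\e)/\e$ in $\Omega_t$ is at least
\[
\int_Sd(g)\,dy-C\e-C\int_S|u_\e(\Phi(y,t))|^2dy.
\]
Subtracting this from the total energy, we obtain
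\begin{equation}\label{I}
I(t)\le C(a_\e-Q'(t))\quad\text{for a.e.\ }t<\delta_0.
\end{equation}

Choose $r>0$ with $W(z)\ge c|z|^2$ for $|z|\le2r$. Let $f:=\min\{(|u_\e|-r)^+,r\}$. Then $|\nabla f|\le CW^{1/2}(u_\e)|\nabla u_\e|$, and $f$ vanishes on at least half of $D_t$ for small $\e$. The Sobolev--Poincar\'e inequality gives $\mathcal L^N(D_t\cap\{|u_\e|\ge2r\})\le CI(t)^p$. Since $p\le2$ and $I$ is bounded,
\[
Q\le C\e I+CI^p\le C(I+\e)^p.
\]
By \eqref{I}, $Q^{1/p}\le C_1(a_\e-Q')$. As long as $Q^{1/p}\ge2C_1a_\e$, this yields $(Q^{1/N})'\le-c$. Since $Q$ is nonincreasing and $Q(0)\to0$, we conclude that
\[
Q(\delta/2)\le Ca_\e^p\quad\text{for small }\e.
\]
Averaging \eqref{I} over $(\delta/2,3\delta/4)$ then shows that $I(3\delta/4)\to0$.

\textbf{Step 2:} There are $\lfloor\delta/(4\e)\rfloor$ disjoint shells of width $\e$ between the distances $3\delta/4$ and $\delta$ from $S$. On one of them, the integral of $|u_\e|^2/\e+\e|\nabla u_\e|^2$ is at most
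\[
\frac{C\e}\delta\Big(\frac{a_\e^p}\e+I(3\delta/4)\Big)=o(a_\e).
\]
Multiply $u_\e$ by the function of $\dist(\cdot,S)$ that decreases linearly from $1$ to $0$ across this shell. The resulting map $\tilde u_\e$ vanishes outside $\Omega_\delta$. Since $W(z)\le C|z|^2$, it satisfies $\F^{(2)}_\e(\tilde u_\e)\le\F^{(2)}_\e(u_\e)+o(\lambda_\e)$.

Define $U_\e(y,s):=\tilde u_\e(\Phi(y,\e s))$ for $s<\delta/\e$ and $U_\e(y,s):=0$ otherwise. Then \eqref{reduction} follows from \eqref{gradient} and Lemma \ref{lemma weight} with $t=\delta$.
\end{proof}

Suppose now that $U_\e\in\mathcal U$ and that $G_\e(U_\e)$ is bounded. After passing to a subsequence, $V(U_\e)\to0$ a.e.\ and in $L^1(S)$, and
\[
\mu_\e:=\big(\e^{-1}V(U_\e)+\e\|\nabla_SU_\e\|_H^2\big)\,dy\overset{*}{\rightharpoonup}\mu.
\]
By Lemma \ref{lemma compact}, for a.e.\ $y$ the sequence $U_\e(y)$ is precompact in $X$, with limit points in $M(g(y))$. We say that $U_\e$ \emph{follows} a selection $\gamma$ if, for a.e.\ $y$, all these limit points lie in the component of $M(g(y))$ that contains $\gamma(y)$.

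\begin{proposition}\label{prop local}
Let $g(y_0)$ be tame and $0<\eta<1$. There is an open neighborhood $B$ of $y_0$ in which, along a subsequence, the label of $U_\e(y)$ converges a.e.\ to some $\ell\in BV(B;\{1,\dots,q\})$, and
\begin{equation}\label{local}
\mu\ge(1-\eta)\,\tau_{\ell^-\ell^+}\,\Ha^{n-1}\quad\text{on }J_\ell.
\end{equation}
If $U_\e$ follows $\gamma$, then $\ell(y)$ is the label of $\gamma(y)$. If, in addition, $y_0$ is a jump point of $\gamma$, then the lower $(n-1)$-density of $\mu$ at $y_0$ is at least $\tau(\gamma^-(y_0),\gamma^+(y_0))$.
\end{proposition}

\begin{proof}
Choose $B$ so small that $|g-g(y_0)|\le\rho/2$ in $B$, with $\rho$ as in Lemma \ref{lemma transition}, and that $B$ is the image of a cube under a $(1+\eta)$-bi-Lipschitz chart. By \eqref{MM}, the functions $f_i(U_\e)$ are bounded in $BV(B)$. This gives the convergence of the labels.

We work in the chart. Fix a unit vector $e$ and an open set $B'\subset B$. On a.e.\ line parallel to $e$, the restriction of $\ell$ has finitely many jumps. Enclose those in $B'$ in disjoint segments of $B'$, choosing the endpoints outside a null set so that there $U_\e(y)\in X$, $U_\e(y)(0)=g(y)$, $V(U_\e(y))\to0$, and the labels converge. After stretching such a segment by $1/\e$, the boundary value has derivative $O(\e)$, so Lemma \ref{lemma transition} applies for small $\e$. By Fatou's lemma and the slicing theorem,
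\[
\liminf_{\e\to0^+}\mu_\e(B')\ge(1-C\eta)\int_{J_\ell\cap B'}\tau_{\ell^-\ell^+}|\nu_\ell\cdot e|\,d\Ha^{n-1}.
\]
Exhausting $B'$ by relatively compact open sets gives the same bound for $\mu(B')$. Taking a countable dense set of directions and renaming $\eta$, we obtain \eqref{local}.

If $U_\e$ follows $\gamma$, then $\ell$ is the label of $\gamma$, because labels are constant on the components of $M(g(y))$. Let $y_0$ be a jump point of $\gamma$, with traces of labels $i$ and $j$. The function $\varphi(y):=\tau_{i\,\ell(y)}$ has one-sided limits $0$ and $\tau_{ij}$ at $y_0$. By \eqref{local} and the triangle inequality, $(1-\eta)|D\varphi|\le\mu$. Blowing up at $y_0$ and using the lower semicontinuity of the total variation, we see that the lower density of $\mu$ is at least $(1-\eta)\tau_{ij}$. Now let $\eta\to0$.
\end{proof}

\section{Second-Order $\Gamma$-Limit}\label{section main}

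Throughout this section, we assume \eqref{W1}--\eqref{W3} and \eqref{nowet}.

\begin{theorem}[Second-Order $\Gamma$-Limsup]\label{theorem limsup}
For every $BV$ selection $\gamma$,
\[
\Big(\Gamma\text{-}\limsup_{\e\to0^+}\F^{(2)}_\e\Big)(b)\le G(\gamma)<\infty.
\]
Whether or not a $BV$ selection exists, there are $u_\e\to b$ in $L^1(\Omega;\R^m)$ with $\F^{(2)}_\e(u_\e)\le C\e^{-1/2}$.
\end{theorem}

\begin{proof}
The finiteness of $G(\gamma)$ follows from $\tau(\gamma^-,\gamma^+)\le C|\xi^+-\xi^-|$.

\textbf{Step 1:} Let $U_\e\in\mathcal U$ satisfy $|U_\e|+|\partial_sU_\e|\le Ce^{-\alpha s}$. Let $\zeta$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define $u_\e(\Phi(y,t)):=\zeta(t/\sqrt\e)U_\e(y,t/\e)$, and $u_\e:=0$ elsewhere. Then $u_\e\to0$ in $L^1$. The cut-off changes the potential and normal parts of the energy by an exponentially small amount. By \eqref{omega} and \eqref{gradient},
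\begin{equation}\label{lift}
\F^{(2)}_\e(u_\e)\le(1+C\sqrt\e)G_\e(U_\e)+\int_S\kappa\Lambda(U_\e)\,dy+o(1).
\end{equation}

\textbf{Step 2:} Let $\varrho\ge0$ be a smooth even function supported in $(-1,1)$ and positive at $0$, and put
\[
\gamma_\e(y):=\frac{\int_S\varrho(|y-y'|/\e)\gamma(y')\,dy'}{\int_S\varrho(|y-y'|/\e)\,dy'},\qquad q_\e(y):=g(y)-\gamma_\e(y)(0).
\]
Since $g$ is Lipschitz, $|q_\e|\le C\e$ and $|\nabla_Sq_\e|\le C$. Let $B_r(y)$ denote the intersection of $S$ with the open ball of radius $r$ about $y$. By \eqref{lip},
\begin{equation}\label{osc}
\|\gamma_\e-\gamma\|_X^2+\e^2\|\nabla_S\gamma_\e\|_X^2\le Co_\e,\qquad o_\e(y):=\e^{-n}\int_{B_\e(y)}|\xi-\xi(y)|^2.
\end{equation}
Define
\[
\vartheta_\e(x):=\inf_{\bar\xi\in\R^{2m}}\Big(\e^{-n}\int_{B_{4\e}(x)}|\xi-\bar\xi|^n\Big)^{1/n}.
\]
For $B:=B_{2\e}(x)$, let $\xi_B$ be the mean of $\xi$ on $B$. The H\"older and Sobolev--Poincar\'e inequalities give
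\[
\int_{B_\e(x)}o_\e\le C\int_B|\xi-\xi_B|^2\le C\|\xi-\xi_B\|_{L^{n/(n-1)}(B)}\|\xi-\xi_B\|_{L^n(B)}\le C\e\int_B\vartheta_\e\,d|D\xi|,
\]
where $n/(n-1)=\infty$ if $n=1$. Using a covering with bounded overlap, we obtain, for every compact and possibly empty set $\Gamma\subset S$,
\begin{equation}\label{away}
\frac1\e\int_{\{\dist(\cdot,\Gamma)\ge2\e\}}o_\e\,dy\le C\int_{S\setminus\Gamma}\vartheta_\e\,d|D\xi|.
\end{equation}
The functions $\vartheta_\e$ are uniformly bounded and, by (b), tend to zero $|D\xi|$-a.e.\ outside $J_\gamma$. Hence the upper limit of the right side is at most $C|D\xi|(J_\gamma\setminus\Gamma)$.

\textbf{Step 3:} Fix $\eta>0$. By rectifiability, there is a finite disjoint union $\Gamma$ of compact $C^1$ graphs over $(n-1)$-dimensional cubes, in charts of $S$, with $|D\xi|(J_\gamma\setminus\Gamma)<\eta$. Let $\mathbf n$ be a continuous unit normal to $\Gamma$ in $S$. The traces $\gamma^\pm(x)$ exist for $\Ha^{n-1}$-a.e.\ $x\in\Gamma$ and agree outside $J_\gamma$. If $x$ is such a point, $|y_\e-x|=O(\e)$, and $(y_\e-x)\cdot\mathbf n(x)/\e\to\sigma$, then, in $X$,
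\begin{equation}\label{blowup}
\gamma_\e(y_\e)\to w_x(\sigma),\qquad\e\nabla_S\gamma_\e(y_\e)\to\partial_\sigma w_x(\sigma)\otimes\mathbf n(x).
\end{equation}
Here $w_x:=\gamma^-(x)+\theta(\gamma^+(x)-\gamma^-(x))$, and $\theta$ is the mollified Heaviside function.

Let $\{\Psi_k\}$ be the countable family of Lemma \ref{lemma tau}. As $k_0\to\infty$, the functions $\min_{k\le k_0}\A(w_x+\Psi_k)$ decrease boundedly to $\tau(\gamma^-(x),\gamma^+(x))$. Fix $k_0$ large and partition $\Gamma$ according to the optimal index. Approximate the indicators of the pieces a.e.\ by functions $\varphi_k\in C^1(S;[0,1])$ supported close to $\Gamma$ and away from its relative boundary. By dominated convergence, we can arrange that
\begin{equation}\label{choice}
\int_\Gamma\A\Big(w_x+\sum_{k\le k_0}\varphi_k(x)\Psi_k\Big)d\Ha^{n-1}(x)\le\int_{J_\gamma}\tau(\gamma^-,\gamma^+)\,d\Ha^{n-1}+\eta.
\end{equation}
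By Whitney's extension theorem, there is a $C^1$ function $\phi$ with $\phi=0$ and $\nabla\phi=\mathbf n$ on $\Gamma$. Define
\[
U_\e(y):=\gamma_\e(y)+q_\e(y)\chi+\sum_{k\le k_0}\varphi_k(y)\Psi_k(\phi(y)/\e,\cdot).
\]
These maps satisfy the hypotheses of Step 1. They converge to $\gamma$ in $L^2(S;X)$, so $\Lambda(U_\e)\to\Lambda(\gamma)$ in $L^1(S)$.

For some fixed $L\ge2$, the sum vanishes outside the strip $\{\dist(\cdot,\Gamma)<L\e\}$. Outside the strip, \eqref{taylor} and \eqref{osc} bound the integrand of $G_\e$ by $Co_\e/\e+C\e$. By Step 2, this region contributes at most $C\eta$ in the limit. Inside the strip, $V(U_\e)+\e^2\|\nabla_SU_\e\|_H^2$ is bounded. By \eqref{blowup}, it converges at each stretched point $(x,\sigma)$, for a.e.\ $x$, to the integrand of $\A$ in \eqref{choice}. Fubini's theorem in the graph coordinates and dominated convergence show that the contribution of the strip tends to the left side of \eqref{choice}. Hence, by \eqref{lift},
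\[
\limsup_{\e\to0^+}\F^{(2)}_\e(u_\e)\le G(\gamma)+C\eta.
\]
Since $\eta$ is arbitrary, the first assertion follows.

\textbf{Step 4:} For the second assertion, use \eqref{average} with $h=\sqrt\e$. We find $v$ with $|v|<h$ and a $BV$ selection $\gamma$ for $g+v$ with $|D\xi|(S)\le C/h$. Let $U_\e(y):=\gamma_\e(y)+(g(y)-\gamma_\e(y)(0))\chi$. By \eqref{taylor}, \eqref{osc}, and the Lipschitz continuity of $d$, we have $V(U_\e)\le C(o_\e+h)$. Estimate \eqref{away} with $\Gamma=\emptyset$ gives $G_\e(U_\e)\le C(1/h+h/\e)$, and we conclude by \eqref{lift}.
\end{proof}

\begin{theorem}[Second-Order $\Gamma$-Liminf]\label{theorem liminf}
Assume that $g$ is regular, or that $W$ is analytic and $g$ is constant, or that $W$, $S$, and $g$ are analytic. If $u_\e\to b$ in $L^1(\Omega;\R^m)$, then
\[
\liminf_{\e\to0^+}\F^{(2)}_\e(u_\e)\ge\inf G,
\]
where the infimum is taken over all $BV$ selections.
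\end{theorem}

\begin{proof}
We may pass to a sequence along which $\F^{(2)}_\e(u_\e)\to L<\infty$. Fix $\delta$ and take $U_\e$ from Proposition \ref{prop reduction}. By \eqref{rough}, $L$ is finite and $\limsup G_\e(U_\e)\le2(L+C)$, a bound independent of $\delta$. Let $\mu$ be as in Section \ref{section almost}. In each case we will find a selection $\gamma$, followed by a subsequence of $U_\e$, such that $\gamma(y)$ minimizes $\kappa(y)\Lambda$ on its component and
\begin{equation}\label{goal}
\inf G\le\mu(S)+\int_S\kappa\Lambda(\gamma)\,dy.
\end{equation}
This suffices. Indeed, $\Lambda_R$ is continuous on $X$ and $|\Lambda_R(U_\e)|\le CR(1+V(U_\e))$, so Fatou's lemma and \eqref{tail} give
\[
\liminf_{\e\to0^+}\int_S\kappa\Lambda_R(U_\e)\,dy\ge\int_S\kappa\Lambda(\gamma)\,dy-Ce^{-2\alpha R}.
\]
Then \eqref{reduction} yields $L\ge\inf G-C\delta\mu(S)-Ce^{-2\alpha R}$, and we let $R\to\infty$ and $\delta\to0$.

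\textbf{Step 1: Regular data.} The sequence $U_\e$ follows the unique selection $\gamma$. For $\Ha^{n-1}$-a.e.\ $y\in J_\gamma$, the point $g(y)$ has two minimal layers and so is tame. By Proposition \ref{prop local} and (b), $\mu\ge\tau(\gamma^-,\gamma^+)\Ha^{n-1}$ on $J_\gamma$. This gives \eqref{goal}.

\textbf{Step 2: Constant data.} Covering $S$ with neighborhoods from Proposition \ref{prop local}, we obtain a limit label $\ell\in BV(S;\{1,\dots,q\})$ with $\mu\ge\tau_{\ell^-\ell^+}\Ha^{n-1}$ on $J_\ell$. Choose a minimizer $\underline\gamma_i$ and a maximizer $\overline\gamma_i$ of $\Lambda$ in $M_i$. Let $\gamma:=\underline\gamma_\ell$ on $\{\kappa>0\}$ and $\gamma:=\overline\gamma_\ell$ elsewhere. Replacing $\{\kappa>0\}$ by sets of finite perimeter that approximate it in measure, we obtain $BV$ selections. Their jumps within a component cost nothing, and \eqref{goal} follows.

The same construction applies to any partition into sets of finite perimeter. Conversely, the labels of a $BV$ selection form such a partition, whose energy in \eqref{partition} is at most $G$. Hence $\inf G$ equals the right side of \eqref{partition}.

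\textbf{Step 3: Analytic data.} We use the notation of Proposition \ref{prop analytic}. By (i), near any $y_0\in\Delta$ the labels can be numbered so that $M_{\Delta,k}(y)$ has label $k$. Proposition \ref{prop local} and a diagonal argument give functions $\ell_\Delta\in BV_{\rm loc}(\Delta)$ such that $U_\e$ follows
\[
\gamma(y):=\gamma_{\Delta,\ell_\Delta(y)}(y),\quad y\in\Delta.
\]
This selection is locally $BV$ in $S\setminus\Sigma$. As in Step 1,
\begin{equation}\label{inside}
\mu\ge\tau(\gamma^-,\gamma^+)\Ha^{n-1}\quad\text{on }J_\gamma\setminus\Sigma.
\end{equation}
Components may merge on $\Sigma$, so \eqref{inside} does not bound the variation of $\gamma$ near $\Sigma$. We therefore modify $\gamma$ there.

Fix $0<\eta<1$. Every $y_0\in\Sigma\setminus\Sigma_0$ has a coordinate neighborhood $B$, in which $\Sigma$ is the hyperplane $\{x_n=0\}$, with the following properties. Labels now refer to $g(y_0)$.
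\begin{itemize}
\item The label $\ell$ of $\gamma$ belongs to $BV(B)$ and satisfies \eqref{local}.
\item If $y\in B$ and $\gamma_1,\gamma_2\in M(g(y))$ have labels $i,j$, then $\tau(\gamma_1,\gamma_2)\le\tau_{ij}+\eta$. This follows from Lemmas \ref{lemma compact} and \ref{lemma tau}.
\item Each half of $B\setminus\Sigma$ lies in one $\Delta$, and each $\gamma_{\Delta,k}$ has a constant label there, by (iii).
\end{itemize}
On each half, let $\hat\gamma(y):=\gamma_{\Delta,k}(y)$, where $k$ is the first index whose label is $\ell(y)$. Then $\hat\gamma$ is a $BV$ selection in $B$ with label $\ell$. Outside $\Sigma$ it jumps only on $J_\ell$, up to a null set.

Choose finitely many disjoint closed $(n-1)$-dimensional cubes $Q_j\subset\Sigma\setminus\Sigma_0$, each in one such neighborhood, with $\Ha^{n-1}(\Sigma\setminus\bigcup_jQ_j)<\eta$. For small $h$, the boxes $R_j:=Q_j\times[-h,h]$ are disjoint. Cover the compact set $\Sigma\setminus\bigcup_j\operatorname{int}_\Sigma Q_j$ by a finite union $O$ of small open balls with
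\[
\Ha^n(O)+\Ha^{n-1}(\partial O)+\Ha^{n-1}(\Sigma\cap O)\le C\eta.
\]
(If $n=1$, the $Q_j$ are the points of $\Sigma$ and $O=\emptyset$.) Define $\tilde\gamma:=\gamma_{\Delta,1}$ on each $O\cap\Delta$, let $\tilde\gamma$ be the corresponding $\hat\gamma$ on $R_j\setminus O$, and let $\tilde\gamma:=\gamma$ elsewhere. The last region has positive distance from $\Sigma$, so $\tilde\gamma$ is a $BV$ selection.

We estimate its line energy, recalling that $\tau$ is bounded.
\begin{itemize}
\item In $\overline O$, it is at most $C\eta$.
\item Outside $\overline O\cup\bigcup_jR_j$, it is at most $\mu(S\setminus\Sigma)$, by \eqref{inside}.
\item On $Q_j\setminus\overline O$, it is at most $\mu(Q_j)/(1-\eta)+\eta\Ha^{n-1}(Q_j)$, by \eqref{local}.
\item For all but countably many $h$, the top and bottom of $R_j$ meet $J_\ell$ in a null set. Outside $\overline O$, the two traces there have the same label, so these faces contribute at most $C\eta\Ha^{n-1}(Q_j)$.
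\item The lateral faces have measure $O(h)$. The rest of $R_j$ contributes at most $C\Ha^{n-1}(J_\ell\cap R_j\setminus\Sigma)$, which tends to zero with $h$.
\end{itemize}
Moreover, $\tilde\gamma=\gamma$ outside a set of measure at most $C\eta+O(h)$. Letting $h\to0$, we obtain
\[
\inf G\le\frac{\mu(S)}{1-\eta}+\int_S\kappa\Lambda(\gamma)\,dy+C\eta.
\]
Letting $\eta\to0$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem generic} and \ref{theorem analytic} and of \eqref{rate}]
By \eqref{rough}, $\F^{(2)}_\e$ is bounded below along every sequence converging to $b$. Together with the second part of Theorem \ref{theorem limsup}, this gives $\F^{(1)}(b)=\int_Sd(g)\,dy$ and the upper bound in \eqref{rate}. By \eqref{unique}, $\F^{(2)}_\e(u_\e)\to\infty$ whenever $u_\e\to u\ne b$.

The functional $F_\e$ has minimizers with values in $\mathbb B$. By (a) and \eqref{unique}, they converge to $b$ in $L^1$. Hence \eqref{rough} gives the lower bound in \eqref{rate}.

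By Proposition \ref{prop generic}, applied to countably many translates of $g_0$, almost every translate satisfying \eqref{nowet} is regular. Under the hypotheses of Theorem \ref{theorem analytic}, a $BV$ selection exists: a constant one, or the one formed by the maps $\gamma_{\Delta,1}$. In all cases, Theorems \ref{theorem limsup} and \ref{theorem liminf} show that the $\Gamma$-limit at $b$ exists and equals $\inf G\in\R$. Since minimizers converge to $b$, we have $\min\F^{(2)}_\e\to\F^{(2)}(b)$, which is \eqref{expansion}.
\end{proof}

\section{Examples}\label{section examples}

We begin with a sufficient condition for the hypotheses on $g$.

\begin{lemma}\label{lemma closest}
If $d(g(y))<\mathrm d_W(g(y),a)$ for all $y\in S$ and $a\in A\setminus\{b\}$, then \eqref{nowet} and \eqref{unique} hold.
\end{lemma}

\begin{proof}
Condition \eqref{nowet} is immediate, and so $\F^{(1)}(b)=\int_Sd(g)\,dy$. Let $u_\e\to u$ with $\lim F_\e(u_\e)/\e\le\int_Sd(g)\,dy$. Then $u\in A$ a.e., and we may assume that $u_\e\in\mathbb B$. Use Young's inequality along the normals in $\Omega_t$, and the bound $|\nabla d|\le2W^{1/2}$ in $D_t$. For a.e.\ small $t$, we get
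\[
(1-Ct)\int_S\mathrm d_W\big(g(y),u(\Phi(y,t))\big)\,dy+|D(d\circ u)|(D_t)\le\int_Sd(g)\,dy.
\]
Hence $\Ha^n(\{y:u(\Phi(y,t))\ne b\})+|D(d\circ u)|(D_t)\le Ct$. Letting $t\to0$, we see that $d\circ u$ is constant and vanishes on a set of positive measure. Thus $u=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem all}, (i)--(iii)]
Let $m=2$, $b=0$, $a=-e_1$, $z_0=2e_1$, and
\[
W(z):=|z|^2\,|z+e_1|^2\,\big(\eta+(|z-e_1|^2-1)^2\big).
\]
For $\eta>0$, this potential satisfies \eqref{W1}--\eqref{W3} and is even in $z_2$. Following the circle $|z-e_1|=1$ shows that $d(z_0)\le C\sqrt\eta$. On the other hand, $\mathrm d_W(z_0,a)$ and the weighted length of the segment $[0,z_0]$ are bounded below by a positive constant independent of $\eta$. Fix $\eta$ so small that both exceed $d(z_0)$. Lemma \ref{lemma closest} then applies to all data close to $z_0$, and no $\gamma\in M(z_0)$ stays on the horizontal axis.

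By uniqueness for the Cauchy problem, $\gamma_2'(0)\ne0$ on $M(z_0)$. Thus $M(z_0)$ is the disjoint union of two compact sets $M_\pm$, reflections of each other, on which $\pm\gamma_2'(0)\ge c_0>0$. We use the labels $\pm$ of Section \ref{section 2d} for this splitting.

We claim that, for small $r$ and $\beta$, if $U$ satisfies \eqref{near} with $z=z_0$ and $U(0)=(z_1,t)$, then
\begin{equation}\label{wrong}
V(U)\ge c_0|t|\quad\text{whenever the label of $U$ is opposite to the sign of $t$.}
\end{equation}
Suppose that $t>0$ and that the label is $-$. On $M_-$, we have $E'(\gamma)(e_2\chi)=-2\gamma_2'(0)\ge2c_0$. Since $E'$ is Lipschitz, $E(U)\ge E(U-2te_2\chi)+c_0t$. The last energy is at least $d(z_1,-t)=d(z_1,t)$. This proves \eqref{wrong}, the other case being symmetric.

(i) Take a datum close to $z_0$ whose second component $g_2$ takes both signs, and consider all data in a small uniform neighborhood of it. By \eqref{wrong}, any selection has label $+$ on $\{g_2>0\}$ and label $-$ on $\{g_2<0\}$. By the isoperimetric inequality on the sphere, the label of a $BV$ selection jumps on a set whose $\Ha^{n-1}$ measure is bounded below. On that set, $\tau\ge c$ by \eqref{MM}.

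Now let $N=2$ and $g=z_0+fe_2$, with $f$ uniformly small. Suppose that an arc $I\subset S$ contains two subarcs of length $h$ on which $f\ge h$ and $f\le-h$, respectively, and let $U\in\mathcal U$. Either $V(U)\ge c_0h$ a.e.\ on one of the subarcs, or, by \eqref{wrong}, $U$ takes both labels in $I$. In the second case we apply \eqref{MM}. In both cases,
\begin{equation}\label{arc}
\text{the contribution of $I$ to $G_\e(U)$ is at least }c\min\{h^2/\e,1\}.
\end{equation}

(ii) Let $f$ be smooth and take both signs in each of infinitely many disjoint arcs. By \eqref{arc}, $\inf_{\mathcal U}G_\e\to\infty$. Hence $\F^{(2)}(b)=\infty$ by \eqref{rough}.

(iii) For all large $j$, choose disjoint arcs $I_j$ starting at angles $\theta_j$ and consisting of $\lfloor2^j/j^2\rfloor$ periods of the function $2^{-j}\sin(2^j(\theta-\theta_j))$. Let $f$ be this function on $I_j$, and $f:=0$ outside these arcs. Then $f$ is Lipschitz. Given a small $\e$, choose $j$ with $4^{-j-1}<\e\le4^{-j}$, and apply \eqref{arc} with $h=2^{-j-1}$ to each period in $I_j$. We obtain
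\[
\inf_{\mathcal U}G_\e\ge c\,2^j/j^2\ge c\,\e^{-1/2}|\log\e|^{-2}.
\]
By \eqref{rate}, Proposition \ref{prop reduction} applies to the minimizers of $F_\e$. Then \eqref{rough} gives $\min\F^{(2)}_\e\ge c\,\e^{-1/2}|\log\e|^{-2}$ for all small $\e$, as required.
\end{proof}

\end{document}
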